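\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NM}{\mathbb N}
\newcommand{\CM}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks[3]

\title{Nonlinear Modulational and Subharmonic Dynamics of Lugiato-Lefever Periodic Waves under Rough Nonlocalized Perturbations}
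\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that diffusively spectrally stable $T$-periodic stationary solutions of the Lugiato-Lefever equation are nonlinearly stable to perturbations without any spatial localization. The perturbation need only be small in the modulation space $M^{\infty,2}(\R)$, which contains $L^2(\R)$, all locally square integrable periodic functions, and the H\"older spaces $C^s(\R)$ for $s>1/2$. The exponent is optimal: stability fails for $s=1/2$. The wave may also carry a large bounded phase modulation and, if it is even, an unbounded one with small derivative. For $NT$-periodic perturbations we obtain a basin of attraction of $N$-independent amplitude and convergence at the rate $e^{-ct/N^2}$, with constants independent of $N$. We also show that the uniform linear decay estimates of Haragus, Johnson and Perkins hold for the nonlinear equation, for perturbations that are merely small in $L^2$.
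\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns periodic stationary solutions of the Lugiato-Lefever equation (LLE)
\begin{equation}\label{e:LLE}
\psi_t=\cF(\psi):=-i\beta\psi_{xx}-(1+i\alpha)\psi+i|\psi|^2\psi+F,
\end{equation}
where $\psi(x,t)\in\CM$, $\alpha\in\R$, $\beta=\pm1$ and $F>0$. The equation was introduced in \cite{LL} to describe patterns in a driven optical cavity, and is now a standard model for Kerr frequency combs. Its linearization at a function $U$ is
\[
\cA[U]v=-i\beta v_{xx}-(1+i\alpha)v+2i|U|^2v+iU^2\bar v .
\]
We regard $\cA[U]$ as a real operator on $\R^2$-valued functions, and complexify it when speaking of spectrum. Our only standing hypothesis is the one used in \cite{HJP}.

\begin{definition}\label{D:stab}
A smooth $T$-periodic stationary solution $\phi$ of \eqref{e:LLE} is \emph{diffusively spectrally stable} if
\begin{enumerate}
\item the spectrum of $\cA[\phi]$ on $L^2(\R)$ lies in $\{\Re\lambda<0\}\cup\{0\}$;
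\item for some $c_0>0$ and all $|\xi|\le\pi/T$, the spectrum of the Bloch operator $\cA_\xi=e^{-i\xi x}\cA[\phi]e^{i\xi x}$ on $L^2_{\rm per}(0,T)$ lies in $\{\Re\lambda\le-c_0\xi^2\}$;
\item $0$ is an algebraically simple eigenvalue of $\cA_0$, with eigenfunction $\phi'$.
\end{enumerate}
\end{definition}

Such waves were constructed at small amplitude in \cite{DH} and at large amplitude in \cite{BdR}. Both families consist of even waves.

Write $L^p_N=L^p_{\rm per}(0,NT)$ and $H^s_N=H^s_{\rm per}(0,NT)$. For fixed $N$, exponential stability to $NT$-periodic, or subharmonic, perturbations follows from the work of Stanislavova and Stefanov \cite{SS}, with a basin that degenerates as $N\to\infty$. Haragus, Johnson and Perkins \cite[Theorem 1.3]{HJP} found linear estimates from $L^1_N\cap L^2_N$ to $L^2_N$ that are uniform in $N$. The decay is of order $t^{-1/4}$ modulo a translation, and of order $t^{-3/4}$ modulo a space-dependent phase. Together with de Rijk, they later proved a nonlinear version.

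\begin{theorem}[\cite{HJPR2}]\label{T:old}
Let $\phi$ be diffusively spectrally stable. There are $\eps,C>0$ such that, if $N\in\NM$ and $E=\|v_0\|_{L^1_N\cap H^2_N}<\eps$, then the solution with $\psi(0)=\phi+v_0$ is global and, for a constant $\gamma_\infty$ and a function $\gamma_N$,
\[
\|\psi(t)-\phi(\cdot+\gamma_\infty)\|_{H^2_N}\le CE(1+t)^{-1/4},\qquad
\|\psi(t)-\phi(\cdot+\gamma_N(t))\|_{H^2_N}\le CE(1+t)^{-3/4}.
\]
\end{theorem}

The $L^1_N$ norm forces a perturbation that fills the whole period to have amplitude $O(1/N)$. The known results on the line have a similar restriction. They cover localized perturbations \cite{HJPR1}, phase modulations with localized derivative \cite{Z}, and small elements of $H^6_{\rm per}(0,T)\oplus H^3(\R)$ \cite{A1}. Stability to fully nonlocalized perturbations is known for reaction-diffusion systems \cite{dR,AdR}. It is also known for plane waves of a damped Gross-Pitaevskii equation, by work of Alexopoulos \cite{A2}, who records the problem for the LLE as open.

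We solve this problem at the optimal H\"older regularity. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\sum_{n\in\Z}\chi(\cdot-n)=1$. Put $D=-i\partial_x$ and $\Box_n=\chi(D-n)$, and let $X=M^{\infty,2}(\R)$ be the modulation space with norm
\[
\|f\|_X=\Big(\sum_{n\in\Z}\|\Box_nf\|_{L^\infty(\R)}^2\Big)^{1/2}.
\]
With constants independent of $N$, and for every $s>1/2$,
\begin{equation}\label{e:emb}
L^2(\R),\ \ L^2_N,\ \ C^s(\R)\ \hookrightarrow\ X\ \hookrightarrow\ L^2_{\rm ul}(\R).
\end{equation}
Here $C^s$ is the space of bounded H\"older functions, and $\|f\|_{L^2_{\rm ul}}=\sup_x\|f\|_{L^2(x-1,x+1)}$. We show in Section \ref{S:lwp} that \eqref{e:LLE} is locally well posed in $X$. Solutions with rough data are the limits in $X$ of classical solutions.

\begin{theorem}[Uniform Subharmonic Nonlinear Stability]\label{T:sub}
Let $\phi$ be diffusively spectrally stable. There are $\eps,C,c>0$ such that the following holds for all $N\in\NM$. If $v_0\in L^2_N$ and $E_0=\|v_0\|_X<\eps$, then the solution with $\psi(0)=\phi+v_0$ is global. There are a constant $|\gamma_\infty|\le CE_0$ and an $NT$-periodic function $\gamma_N(\cdot,t)$ such that, for $t\ge0$,
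\begin{equation}\label{e:subX}
\begin{aligned}
\|\psi(t)-\phi(\cdot+\gamma_\infty)\|_X&\le CE_0\,e^{-ct/N^2},\\
\|\psi(t)-\phi(\cdot+\gamma_N(t))\|_X&\le CE_0(1+t)^{-1/2}e^{-ct/N^2}.
\end{aligned}
\end{equation}
If moreover $\|v_0\|_{L^2_N}<\eps$, and $E_1=\|v_0\|_{L^1_N}+\|v_0\|_{L^2_N}$, then $|\gamma_\infty|\le CE_1/N$ and
\begin{equation}\label{e:subL2}
\begin{aligned}
\|\psi(t)-\phi(\cdot+\gamma_\infty)\|_{L^2_N}+\|\gamma_N(t)-\gamma_\infty\|_{L^2_N}&\le CE_1(1+t)^{-1/4},\\
\|\psi(t)-\phi(\cdot+\gamma_N(t))\|_{L^2_N}+\|\partial_x\gamma_N(t)\|_{L^2_N}&\le CE_1(1+t)^{-3/4}.
\end{aligned}
\end{equation}
\end{theorem}

The estimates \eqref{e:subL2} are those of \cite[Theorem 1.3]{HJP}, in the same spaces, but for the nonlinear equation. In contrast with Theorem \ref{T:old}, they require neither derivatives of $v_0$ nor smallness of $E_1$. The rate $c/N^2$ in \eqref{e:subX} has the order of the spectral gap of $\cA[\phi]$ on $L^2_N$.

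Theorem \ref{T:sub} is deduced from a result on the line. Its statement uses the family $\phi^k$ of profiles of nearby traveling waves with wave number $(1+k)2\pi/T$, for which $\phi^0=\phi$; see Lemma \ref{L:family}.

\begin{theorem}[Nonlocalized Nonlinear Stability]\label{T:main}
Let $\phi$ be diffusively spectrally stable and let $M_0\ge0$. There are $\eps,C>0$ such that the following holds. Let $v_0\in X$, and let $\gamma_0:\R\to\R$ be Lipschitz, with
\[
\|\gamma_0\|_{L^\infty}\le M_0,\qquad E_0:=\|\gamma_0'\|_{L^\infty}+\|v_0\|_X<\eps .
\]
Put $m=E_0+\|\gamma_0\|_{L^\infty}$ and $\sigma(t)=\min\{E_0,\,m(1+t)^{-1/2}\}$. Then the solution with $\psi(0)=\phi(\cdot+\gamma_0)+v_0$ is global. There is a phase $\gamma(x,t)$ with $\|\gamma(0)-\gamma_0\|_{L^\infty}\le CE_0$ such that, for $t\ge0$, we have $\|\gamma(t)\|_{L^\infty}\le Cm$ and
\begin{equation}\label{e:main}
\begin{aligned}
\|\psi(t)-\phi(\cdot+\gamma(t))\|_X+\|\gamma_x(t)\|_{L^\infty}&\le C\sigma(t),\\
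\|\psi(t)-\phi^{\gamma_x(t)}(\cdot+\gamma(t))\|_X+\|\gamma_{xx}(t)\|_{L^\infty}&\le C\sigma(t)(1+t)^{-1/2}.
\end{aligned}
\end{equation}
If $\phi$ is even, the same holds with $M_0=\infty$. That is, $\eps$ and $C$ depend only on $\phi$, and $\gamma_0$ may be unbounded, in which case $m=\infty$ and $\sigma\equiv E_0$.
\end{theorem}

For $\gamma_0=0$ the theorem gives $\|\psi(t)-\phi\|_X\le CE_0$, and convergence to a modulated wave at the rate $t^{-1/2}$. For even waves it allows any small bounded variation of the local wave number, with no condition at infinity. By \eqref{e:emb} it applies to small perturbations in $C^s$ for every $s>1/2$. This range cannot be enlarged, even for smooth subharmonic perturbations.

\begin{theorem}[Sharpness]\label{T:sharp}
Let $\phi$ be any smooth $T$-periodic stationary solution. For every $\eps>0$ there are $N\in\NM$, a time $t_0\in(0,\eps)$ and a smooth $NT$-periodic $v_0$ with $\|v_0\|_{C^{1/2}}<\eps$ such that the solution with $\psi(0)=\phi+v_0$ satisfies $\|\psi(t_0)\|_{L^2(-1,1)}>1/\eps$.
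\end{theorem}

Every modulated wave $\phi(\cdot+\gamma)$ is bounded by $\|\phi\|_{L^\infty}$, so no choice of phase repairs this instability. Thus small $C^s$ perturbations of a diffusively spectrally stable wave remain small in $L^2_{\rm ul}$, uniformly in $N$, if and only if $s>1/2$.

The proofs rest on two ingredients. The first is a trilinear estimate in $M^{\infty,2}$. To our knowledge this space is not covered by the existing local theory for cubic Schr\"odinger equations; see \cite{CHKP,Kl} and the references there. The estimate uses integration by parts in time, as in \cite{CHKP}, together with H\"older continuity in the interaction picture, as in the Young integral approach of \cite{CG}. The second ingredient is the choice of the phase. We determine it by a feedback law that makes the linearization about \emph{every} slowly modulated wave exponentially stable. The solution is never composed with a change of variables, so no derivatives are lost.

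Several other ideas come from earlier work. Modulating the wave rather than the solution was used for the LLE by Zumbrun \cite{Z}. Modulation spaces were proposed for this problem in \cite{A1}, and the observation that damping dominates the polynomial growth of the Schr\"odinger group on them is used in \cite{A2}. Our approximate solution is a variant of the expansion in \cite{DSSS}. The Cole-Hopf transform is used for bounded phases as in \cite{dR,AdR}, and our treatment of unbounded phases resembles the small Lipschitz theory of \cite{KL}. The mechanism behind Theorem \ref{T:sharp} is dispersive focusing \cite{BPSS,A2}.

\medskip

Section \ref{S:prelim} contains the function spaces, the local theory and the spectral information. In Section \ref{S:lin} we prove the linear estimate. Theorems \ref{T:main}, \ref{T:sub} and \ref{T:sharp} are proved in Sections \ref{S:nonloc}, \ref{S:sub} and \ref{S:sharp}, respectively. Section \ref{S:open} describes what remains open, and the Appendix contains the proof of the trilinear estimate.

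\section{Preliminaries}\label{S:prelim}

We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\R)$ and $\|\cdot\|_p$, $p<\infty$, for that of $L^p_N$. Finite $p$ is used only for $NT$-periodic functions. Constants implied by $\lesssim$ never depend on $N$. We put $\jb{x}=(1+x^2)^{1/2}$ and $S(t)=e^{-i\beta t\partial_x^2}$, and write $\check b$ for the convolution kernel of a multiplier $b(D)$.

\subsection{Modulation Spaces}

Let $\|f\|_{p,q,s}$ be the $\ell^q(\Z)$ norm of the sequence $\jb{n}^s\|\Box_nf\|_p$, and omit $s$ when it is zero. Thus $\|f\|_X=\|f\|_{\infty,2}$. We have
\[
\|f\|_{2,2}\approx\|f\|_2,\qquad \|f\|_{1,\infty}\lesssim\|f\|_1,\qquad \|f\|_{p,q}\lesssim\|f\|_{W^{2,p}} .
\]
The embeddings into $X$ in \eqref{e:emb} follow from Bernstein's inequality and from $\|\Box_nf\|_\infty\lesssim\jb{n}^{-s}\|f\|_{C^s}$. In particular $W^{1,\infty}\hookrightarrow X$. The embedding into $L^2_{\rm ul}$ holds because the functions $\vartheta\,\Box_nf$ are almost orthogonal when $\vartheta$ is a band-limited Schwartz function. For $|t|\le1$ the operators $S(t)\Box_n$ are uniformly bounded on $L^p$. Indeed, up to modulations and a translation they are the multiplier $e^{i\beta tD^2}\chi(D)$.

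For a test function $G$ let $|G|_*=\max_{j\le4}\sup_y\jb{y}^2|G^{(j)}(y)|$. Decomposing $f=\sum_l\Box_lf$ and moving a slightly wider frequency cutoff onto $G$ gives
\begin{equation}\label{e:pair}
\Big|\int f(y)e^{-iny}G(y-x)\,dy\Big|\lesssim|G|_*\,f^\sharp(n,x),\qquad
f^\sharp(n,x):=\sum_{l\in\Z}\int\frac{|\Box_lf(y)|}{\jb{n-l}^4\jb{x-y}^2}\,dy .
\end{equation}
By Young's inequality, the $\ell^q_nL^p_x$ norm of $\jb{n}^sf^\sharp$ is $\lesssim\|f\|_{p,q,s}$ for $|s|\le2$. In particular, functions in $W^{4,\infty}$ act by multiplication boundedly for these norms. So does complex conjugation.

\subsection{Local Well-Posedness}\label{S:lwp}

Let $I=[t_0,t_0+h]$ with $0<h\le1$. For $a:I\to L^p$ and for a function $u(x,t)$, define
\[
|a|_p=\sup_{t\in I}\|a(t)\|_p+h^{1/2}\sup_{s\ne t}\frac{\|a(t)-a(s)\|_p}{|t-s|^{1/2}},\qquad
\|u\|_{Z^p(I)}^2=\sum_n\big|S(t_0-\cdot)\Box_nu(\cdot)\big|_p^2 .
\]
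Elements of $Z^p(I)$ are continuous in time for the norm $\|\cdot\|_{p,2}$, and $\sup_I\|u\|_{p,2}\lesssim\|u\|_{Z^p(I)}$. The Cauchy-Schwarz inequality in time gives
\begin{equation}\label{e:Zlin}
\Big\|S(t-t_0)u_0+\int_{t_0}^tS(t-s)f(s)\,ds\Big\|_{Z^p(I)}\lesssim\|u_0\|_{p,2}+h\sup_I\|f\|_{p,2}.
\end{equation}

\begin{proposition}\label{P:tri}
Let $1/p=1/p_1+1/p_2+1/p_3\le1$ and $u_j\in Z^{p_j}(I)$. The series
\[
\cN(u_1,u_2,u_3)(t)=\sum_{n_1,n_2,n_3}\int_{t_0}^tS(t-s)\big(\Box_{n_1}u_1\,\overline{\Box_{n_2}u_2}\,\Box_{n_3}u_3\big)(s)\,ds
\]
converges unconditionally in $Z^p(I)$, and
\[
\|\cN(u_1,u_2,u_3)\|_{Z^p(I)}\lesssim h^{1/2}\prod_{j=1}^3\|u_j\|_{Z^{p_j}(I)} .
\]
\end{proposition}

The proof is in the Appendix. If two of the factors are smooth with bounded derivatives, $\cN$ is the usual Duhamel integral of $u_1\bar u_2u_3$. By a \emph{solution} of \eqref{e:LLE} we mean a function that, on each short interval $I$, belongs to $Z^\infty(I)$ and satisfies
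\[
\psi(t)=S(t-t_0)\psi(t_0)+i\cN(\psi,\psi,\psi)(t)+\int_{t_0}^tS(t-s)\big(F-(1+i\alpha)\psi(s)\big)\,ds .
\]
The contraction principle, with \eqref{e:Zlin} and Proposition \ref{P:tri}, gives the following result.

\begin{proposition}\label{P:lwp}
For each $L>0$ there are $h_L,C_L>0$ such that every $\psi_0$ with $\|\psi_0\|_X\le L$ generates a unique solution on $[0,h_L]$. It is a Lipschitz function of $\psi_0$, and for $0<h\le h_L$,
\[
\|\psi\|_{Z^\infty([0,h])}\le C_L,\qquad\|\psi(h)-S(h)\psi_0\|_X\le C_Lh^{1/2}.
\]
\end{proposition}

Hence a solution can be continued as long as its $X$ norm is bounded, and periodicity is preserved. The proof of Proposition \ref{P:tri} allows a weight $\jb{n}^s$, $s\ge0$, on the output, at the price of the same weight on one of the inputs. Regularity therefore persists, and $\psi$ is the limit of the classical solutions with data $\sum_{|n|\le J}\Box_n\psi_0$.

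\subsection{Bloch Semigroups and Nearby Waves}

Until the end of Section \ref{S:sub}, $\phi$ is diffusively spectrally stable. We write $\jb{\cdot,\cdot}$ for the inner product of $L^2_{\rm per}(0,T)$, antilinear in the first slot.

\begin{lemma}[{\cite[Section 2.3]{HJP}}]\label{L:spec}
There are $\xi_1\in(0,\pi/T)$ and $\eta'>0$ with the following properties. For $|\xi|<\xi_1$ the operator $\cA_\xi$ has a simple eigenvalue $\lambda_c(\xi)$, with $\lambda_c(0)=0$ and spectral projection $\Pi(\xi)=\jb{\widetilde\Phi_\xi,\cdot}\Phi_\xi$, both analytic in $\xi$. In the operator norm of $L^2_{\rm per}(0,T)$,
\[
\|e^{t\cA_\xi}(1-\Pi(\xi))\|\lesssim e^{-\eta't}\quad(|\xi|<\xi_1),\qquad
\|e^{t\cA_\xi}\|\lesssim e^{-\eta't}\quad(\xi_1\le|\xi|\le\pi/T).
\]
\end{lemma}

Decreasing $\xi_1$, we may assume that $\Pi(\xi)$ is uniformly bounded and normalize by $\Phi_0=\phi'$ and $\jb{\widetilde\Phi_0,\Phi_\xi}=1$. The functions $\Phi_\xi(\theta)$ and $\widetilde\Phi_\xi(\theta)$ are smooth in $(\xi,\theta)$. Replacing $\xi$ by $-\xi$ conjugates $\lambda_c$, $\Phi_\xi$ and $\widetilde\Phi_\xi$. We can therefore write
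\begin{equation}\label{e:exp}
\lambda_c(\xi)=a\,i\xi+d(i\xi)^2+(i\xi)^3\lambda_3(\xi),\qquad
\Phi_\xi=\phi'+i\xi\,\Phi^{(1)}+(i\xi)^2\Phi^{(2)}+(i\xi)^3\Psi_\xi,
\end{equation}
with $a\in\R$, $d\ge c_0$ and real $\Phi^{(1)},\Phi^{(2)}$.

Let $\cF^k$ be the map $\cF$ with $\partial_x^2$ replaced by $(1+k)^2\partial_\theta^2$.

\begin{lemma}\label{L:family}
For $|k|\le k_0$, with $k_0>0$ small, there are real numbers $\omega(k),d(k)$ and $T$-periodic functions $\phi^k(\theta),\zeta^k(\theta)$, smooth in all variables, such that
\begin{align}
\cF^k(\phi^k)&=\omega(k)\partial_\theta\phi^k,\label{e:prof}\\
\big(D\cF^k(\phi^k)-\omega(k)\partial_\theta\big)\zeta^k-d(k)\partial_\theta\phi^k
&=i\beta\big(2(1+k)\partial_k\partial_\theta\phi^k+\partial_\theta\phi^k\big)+\omega'(k)\partial_k\phi^k.\label{e:corr}
\end{align}
At $k=0$ we have $\phi^0=\phi$, $\omega(0)=0$, $\omega'(0)=a$, $d(0)=d$, $\partial_k\phi^k=\Phi^{(1)}$ and $\zeta^0=\Phi^{(2)}$. If $\phi$ is even, then $\omega\equiv0$.
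\end{lemma}

\begin{proof}
Since $0$ is algebraically simple, $(w,c)\mapsto\cA_0w-c\phi'$ is an isomorphism from $\{w\in H^2_{\rm per}(0,T):\jb{\widetilde\Phi_0,w}=0\}\times\R$ onto $L^2_{\rm per}(0,T)$. The implicit function theorem gives a locally unique solution of \eqref{e:prof} with $\jb{\widetilde\Phi_0,\phi^k-\phi}=0$. It then gives a unique solution of \eqref{e:corr} with $\jb{\widetilde\Phi_0,\zeta^k}=0$.

The terms of first and second order in $\cA_\xi\Phi_\xi=\lambda_c\Phi_\xi$ read, after identifying $\R^2$ with $\CM$,
\[
\cA_0\Phi^{(1)}-a\phi'=2i\beta\phi'',\qquad
\cA_0\Phi^{(2)}-d\phi'=i\beta\big(2\partial_\theta\Phi^{(1)}+\phi'\big)+a\Phi^{(1)} .
\]
These are the $k$-derivative of \eqref{e:prof} and the equation \eqref{e:corr}, both at $k=0$. This identifies the values at $k=0$. If $\phi$ is even, then $\widetilde\Phi_0$ is odd, so $(\phi^k(-\cdot),-\omega(k))$ is also a normalized solution of \eqref{e:prof}. By uniqueness, $\omega(k)=0$.
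\end{proof}

Let $Y$ be the space of real bounded functions with Fourier support in $[-\xi_1/2,\xi_1/2]$. By Bernstein's inequality, differentiation is bounded on $Y$ in each $L^p$ norm. Fix an even smooth $\rho$ supported in this interval, with $0\le\rho\le1$ and $\rho=1$ near $0$.

The symbols in \eqref{e:exp} will only act on band-limited functions. We tacitly cut them off outside a neighborhood of $[-\xi_1/2,\xi_1/2]$, so that their kernels are real Schwartz functions. For fixed $\theta$ we write $\Phi(D,\theta)$ and $\Psi(D,\theta)$ for the multipliers with symbols $\Phi_\xi(\theta)$ and $\Psi_\xi(\theta)$.

Let $\Delta_\mu$, $\mu\in2^\Z$, be the homogeneous Littlewood-Paley projections. For $f\in Y$, $j\in\{0,1\}$ and some $c_1>0$,
\begin{equation}\label{e:heat}
\|\partial_x^je^{t\lambda_c(D)}f\|_p\lesssim(1+t)^{-j/2}\|f\|_p,\qquad
\|\Delta_\mu e^{t\lambda_c(D)}f\|_\infty\lesssim e^{-c_1\mu^2t}\|\Delta_\mu f\|_\infty .
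\end{equation}
To see this, factor out the translation $e^{ia\xi t}$. Then apply $\|\check b\|_{L^1}^2\lesssim\|b\|_{L^2}\|b'\|_{L^2}$, using $\Re\lambda_c\le-c_0\xi^2$ and $|\lambda_c'-ia|\lesssim|\xi|$.

\section{Linear Stability about Modulated Waves}\label{S:lin}

Let $\gamma$ be real with $\gamma_x\in Y$. Let $b(\cdot,\theta)$ be the real, $\R^2$-valued kernel of the symbol $T\rho(\xi)\overline{\widetilde\Phi_\xi(\theta)}$. Define
\[
\cK[\gamma]v(x)=\int b\big(x-y,\,y+\gamma(y)\big)\cdot v(y)\,dy,\qquad
\Phi[\gamma]g(x)=\big(\Phi(D,\theta)g\big)(x)\Big|_{\theta=x+\gamma(x)},
\]
where the dot is the scalar product of $\R^2$. Then $\cK[\gamma]$ maps $X$ into $Y$, and by \eqref{e:pair},
\begin{equation}\label{e:K}
\|\cK[\gamma]v\|_p\lesssim\|v\|_{p,q,-2},\qquad\|\Phi[\gamma]g\|_{W^{4,p}}\lesssim\|g\|_p,
\end{equation}
uniformly for $\|\gamma_x\|_\infty\le1$. The operator we study is
\[
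\cL[\gamma]=\cA[\phi(\cdot+\gamma)]-\Phi[\gamma]\cK[\gamma]=:-i\beta\partial_x^2+\cB[\gamma].
\]
The part $\cB[\gamma]$ is bounded for all the norms $\|\cdot\|_{p,q,s}$ with $|s|\le2$. Hence, if $\gamma$ depends on time and $\gamma_x,\gamma_t$ are continuous with values in $Y$, the equation $v_t=\cL[\gamma(t)]v$ has an evolution family $\cE(t,s)$ on $X$.

\begin{proposition}\label{P:lin}
There are $\eps_1,\eta>0$ such that, if $\|\gamma_x\|_\infty+\|\gamma_t\|_\infty\le\eps_1$ on $[s,t]$, then for $f\in X$,
\[
\|\cE(t,s)f\|_{p,q}\lesssim e^{-2\eta(t-s)}\|f\|_{p,q}.
\]
Here $(p,q)$ is $(\infty,2)$ or $(\infty,1)$. If $\gamma$ and $f$ are $NT$-periodic, it may also be $(2,2)$ or $(1,\infty)$.
\end{proposition}

\begin{proof}
We may take the initial time to be $0$. Let $v(t)=\cE(t,0)f$. Its norm is locally bounded in time in each case, with a bound that may at first depend on $N$.

\emph{Step 1: Constant phases.} If $w$ is $T$-periodic and $|\xi|\le\pi/T$, a Fourier series expansion gives $\cK[0](e^{i\xi x}w)=\rho(\xi)\jb{\widetilde\Phi_\xi,w}e^{i\xi x}$. The Bloch operators of $\cL[0]$ are therefore $\cA_\xi-\rho(\xi)\Pi(\xi)$. For $|\xi|<\xi_1$ their semigroups are
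\[
e^{t\cA_\xi}(1-\Pi(\xi))+e^{t(\lambda_c(\xi)-\rho(\xi))}\Pi(\xi),
\]
and $\Re\lambda_c-\rho$ is bounded above by a negative constant. By Lemma \ref{L:spec} and Parseval's identity, $e^{t\cL[0]}$ decays exponentially on $L^2(\R)$.

The adjoint semigroup then decays exponentially on $L^2(\R)$, and also on $H^{2r}(\R)$, the domain of $(\cL[0]^*)^r$. The commutator of $x^j$ with $\cL[0]^*$ loses at most one derivative and involves only lower powers of $x$. Induction on $j$ in Duhamel's formula shows that all Schwartz seminorms of $e^{t\cL[0]^*}G$ are $O(e^{-\eta_0t})$, for some $\eta_0\in(0,1)$. This is uniform for $G$ in bounded subsets of the Schwartz space.

For a constant $c$, the operator $\cL[c]$ is a translate of $\cL[0]$, which commutes with translation by $T$. So the same bounds hold for $e^{t\cL[c]^*}(G(\cdot-x_0))$, with seminorms centered at $x_0$, uniformly in $c$ and $x_0$.

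\emph{Step 2: Low frequencies.} Fix $n$, $x_0$ and $t$, and put $c=\gamma(x_0,t)$. The real and imaginary parts of $\Box_nv(x_0,t)$ have the form $\int v(y,t)\cdot G_0(y-x_0)\,dy$, with Schwartz functions $G_0$ depending only on $n$. With $G(s)=e^{(t-s)\cL[c]^*}(G_0(\cdot-x_0))$ we have
\[
\int v(t)\cdot G(t)\,dy=\int f\cdot G(0)\,dy+\int_0^t\!\!\int v(s)\cdot\big(\cB[\gamma(s)]-\cB[c]\big)^*G(s)\,dy\,ds .
\]
Now $|\gamma(y,s)-c|\le\eps_1(|y-x_0|+t-s)$, and all $y$-derivatives of $\gamma$ are $O(\eps_1)$. The operator $\cB[\gamma]$ is the sum of a multiplication operator and an integral operator with kernel $J(y-y',y+\gamma(y),y'+\gamma(y'))$. Here $J$ is Schwartz in its first argument, and smooth and periodic in the others. By Step 1, the seminorm $|\cdot|_*$ of $(\cB[\gamma(s)]-\cB[c])^*G(s)$, centered at $x_0$, is at most $C_n\eps_1(1+t-s)e^{-\eta_0(t-s)}$. We apply \eqref{e:pair} and take the $L^p$ norm in $x_0$, to obtain
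\begin{equation}\label{e:low}
\|\Box_nv(t)\|_p\le C_n\Big(e^{-\eta_0t/2}\|f\|_{p,q}+\eps_1\int_0^te^{-\eta_0(t-s)/2}\|v(s)\|_{p,q}\,ds\Big).
\end{equation}

\emph{Step 3: High frequencies.} Put $V=2|\phi(\cdot+\gamma)|^2$ and $W=\phi(\cdot+\gamma)^2$, so that
\[
\cB v=-(1+i\alpha)v+iVv+iW\bar v-\Phi[\gamma]\cK[\gamma]v .
\]
Let $P(t,s)$ be the propagator of $z_t=-i\beta z_{xx}+iVz$. We claim that, for a fixed exponent $r$,
\begin{equation}\label{e:poly}
\|P(t,s)z\|_{p,q}\lesssim(1+t-s)^r\|z\|_{p,q}.
\end{equation}
Since $V$ is real, $\Box_nP(t,s)z(x)=\int z(y)\overline{u(y,s)}\,dy$, where $u$ solves the same equation with $u(y,t)=e^{in(y-x)}\check\chi(y-x)$. Write
\[
u(y,s)=e^{in(y-x)+i\beta n^2(s-t)}G\big(y-x-2\beta n(t-s),s\big).
\]
Then $G(\cdot,t)=\check\chi$ and $G_s=-i\beta G_{yy}+i\widetilde VG$, where $\widetilde V(\cdot,s)$ is a translate of $V(\cdot,s)$. The $L^2$ energy identity and induction on $2j+l$ give $\|y^j\partial_y^lG(s)\|_{L^2}\lesssim(1+t-s)^{2j+l}$, uniformly in $n$ and $x$. By Sobolev embedding and \eqref{e:pair},
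\[
|\Box_nP(t,s)z(x)|\lesssim(1+t-s)^r\,z^\sharp\big(n,x+2\beta n(t-s)\big),
\]
which implies \eqref{e:poly}.

The term $iW\bar v$ is removed by the substitution $z=v+\frac\beta2\jb{D}^{-2}(W\bar v)$. Indeed,
\[
(\partial_t+i\beta\partial_x^2)\jb{D}^{-2}(W\bar v)
=\jb{D}^{-2}\Big(2i\beta(W\bar v)_{xx}-2i\beta(W_x\bar v)_x+(i\beta W_{xx}+W_t)\bar v+W\overline{\cB v}\Big),
\]
and $\jb{D}^{-2}\partial_x^2=-1+\jb{D}^{-2}$. Together with \eqref{e:K} this gives
\[
z_t=-i\beta z_{xx}+iVz-(1+i\alpha)z+\mathcal Rv,\qquad
\|\mathcal Rv\|_{p,q}+\|z-v\|_{p,q}\lesssim\|v\|_{p,q,-1}.
\]
The damping dominates the growth in \eqref{e:poly}, so
\begin{equation}\label{e:high}
\|v(t)\|_{p,q}\lesssim e^{-t/2}\|f\|_{p,q}+\|v(t)\|_{p,q,-1}+\int_0^te^{-(t-s)/2}\|v(s)\|_{p,q,-1}\,ds .
\end{equation}

\emph{Step 4: Conclusion.} Let $\eta=\eta_0/8$ and $\Theta=\sup_{s\le t}e^{2\eta s}\|v(s)\|_{p,q}$. For $\Lambda\ge1$,
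\[
\|v\|_{p,q,-1}\le\Lambda^{-1}\|v\|_{p,q}+\sum_{|n|\le\Lambda}\|\Box_nv\|_p .
\]
Thus \eqref{e:low} and \eqref{e:high} give $\Theta\le C_\Lambda\|f\|_{p,q}+(C\Lambda^{-1}+C_\Lambda\eps_1)\Theta$. We choose first $\Lambda$ large and then $\eps_1$ small.
\end{proof}

\section{Nonlinear Modulational Stability to Nonlocalized Perturbations}\label{S:nonloc}

\subsection{The Modulated Wave}

Given $\gamma$ with $k:=\gamma_x\in Y$ and $\|k\|_\infty<k_0$, define
\begin{equation}\label{e:U}
U(x)=\Big(\phi^{k(x)}(\theta)+k_x(x)\,\zeta^{k(x)}(\theta)+\big(\Psi(D,\theta)k_{xx}\big)(x)\Big)\Big|_{\theta=x+\gamma(x)} .
\end{equation}
Then
\begin{equation}\label{e:Uclose}
\|U-\phi(\cdot+\gamma)\|_{W^{4,p}}\lesssim\|k\|_p,\qquad\|U-\phi^k(\cdot+\gamma)\|_{W^{4,p}}\lesssim\|k_x\|_p .
\end{equation}
Let $\psi$ be the maximal solution with the data of Theorem \ref{T:main}. We put $v=\psi-U$ and determine $\gamma$ from
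\begin{equation}\label{e:phase}
\begin{gathered}
\gamma_t=\lambda_c(D)\gamma+f,\qquad f=\rho(D)\cQ+g,\qquad\gamma(0)=\rho(D)\gamma_0,\\
\cQ=\omega(k)-ak+(d(k)-d)k_x,\qquad g=\cK[\gamma]v .
\end{gathered}
\end{equation}
Since $\lambda_c(0)=0$, the term $\lambda_c(D)\gamma$ depends only on $k$. For given $\psi\in C([0,t_{\max});X)$, \eqref{e:phase} is an ordinary differential equation in $\gamma(0)+Y$ with a locally Lipschitz right-hand side. It has a unique solution, which continues as long as $\psi$ exists, $v$ is bounded in $X$ and $\|k\|_\infty\le k_0/2$.

Because $\int\check\rho=1$, we have $\|\gamma(0)-\gamma_0\|_{W^{1,\infty}}\lesssim E_0$. Using $W^{1,\infty}\hookrightarrow X$ and \eqref{e:Uclose}, we get
\begin{equation}\label{e:init}
\|k(0)\|_\infty+\|v(0)\|_X\lesssim E_0,\qquad\|\gamma(0)\|_\infty\lesssim m .
\end{equation}

\begin{lemma}\label{L:res}
We have $\cF(U)-U_t=-\Phi[\gamma]g+R$, where for $1/p=1/p_1+1/p_2$,
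\begin{equation}\label{e:R}
\|R\|_{W^{4,p}}+\|(1-\rho(D))\cQ\|_p\lesssim\|k\|_{p_1}\big(\|k_{xx}\|_{p_2}+\|g\|_{p_2}\big)+\|k_x\|_{p_1}\|k_x\|_{p_2}.
\end{equation}
\end{lemma}

\begin{proof}
Call a function of $(x,\theta)$ \emph{negligible} if, for each of its derivatives, the supremum over $\theta$ has $L^p_x$ norm bounded by a multiple of the right side of \eqref{e:R}. We write $\equiv$ for equality up to negligible terms. Call \emph{linear factor} any expression obtained by applying to $k_{xx}$ or to $g$ a multiplier with a smooth symbol, possibly depending on $\theta$.

By Bernstein's inequality, $k_x^2$ is negligible. So is the product of a linear factor with $k$, with $k_x$, or with a linear factor in $k_{xx}$. Multiplication by smooth functions of $(k,\theta)$ preserves negligibility. Since $\omega(k)-ak=O(k^2)$ and $d(k)-d=O(k)$, we find $\partial_x^2\cQ\equiv0$. The symbol $(1-\rho(\xi))/\xi^2$ has an integrable kernel, so also $(1-\rho(D))\cQ\equiv0$. By \eqref{e:exp} and \eqref{e:phase},
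\[
\gamma_t\equiv\omega(k)+d(k)k_x+\lambda_3(D)k_{xx}+g .
\]
Therefore $k_t-\omega'(k)k_x$, $k_{xt}$ and $\Psi(D,\theta)k_{xxt}$ are, up to negligible terms, sums of linear factors.

Now regard the bracket in \eqref{e:U} as a function of independent variables $x,t,\theta$. Then $\partial_t$ and $\partial_x^2$ are replaced by
\[
\partial_t+\gamma_t\partial_\theta\qquad\text{and}\qquad
\partial_x^2+2(1+k)\partial_x\partial_\theta+k_x\partial_\theta+(1+k)^2\partial_\theta^2 .
\]
Expand $\cF(U)-U_t$, noting that $g$ enters it linearly. In the coefficient of a linear factor we may replace $k$ by $0$, with a negligible error. This gives
\[
\cF(U)-U_t\equiv R_0(k,\theta)+R_1(k,\theta)k_x+R_2,
\]
where $R_2$ is a sum of linear factors. The coefficients $R_0$ and $R_1$ are the differences of the two sides of \eqref{e:prof} and \eqref{e:corr}, respectively. Hence they vanish.

The negligible terms are at least quadratic in $(\gamma,g)$, so $R_2$ is the linearization of the whole expression at $(\gamma,g)=0$. By Lemma \ref{L:family} and \eqref{e:exp}, the linearization of $U$ is $\Phi(D,\theta)\gamma$, and that of $\gamma_t$ is $\lambda_c(D)\gamma+g$. On the level of symbols, $R_2$ is therefore
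\[
(\cA_\xi\Phi_\xi-\lambda_c(\xi)\Phi_\xi)\hat\gamma-\Phi_\xi\hat g=-\Phi_\xi\hat g .
\]
Setting $\theta=x+\gamma$ finishes the proof.
\end{proof}

\subsection{Control of the Perturbation}

Set $q_p=\|k\|_\infty\|k_{xx}\|_p+\|k_x\|_\infty\|k_x\|_p$. The next lemma bounds $v$ by a quadratic expression in $k$, with no loss of derivatives.

\begin{lemma}\label{L:v}
There is $\eps_2>0$ such that, if $\|k\|_\infty+\|v\|_X\le\eps_2$ on $[0,t]$, then
\begin{equation}\label{e:v}
\|v(t)\|_{p,2}\lesssim e^{-\eta t}\|v(0)\|_{p,2}+\sup_{s\le t}e^{-\eta(t-s)}q_p(s)
\end{equation}
for $p=\infty$. If $\psi$ and $\gamma$ are $NT$-periodic, then \eqref{e:v} also holds for $p=2$, and
\begin{equation}\label{e:v1}
\|v(t)\|_{1,\infty}\lesssim e^{-\eta t}\|v(0)\|_{1,\infty}+\sup_{s\le t}e^{-\eta(t-s)}\big(\|k(s)\|_2^2+\|v(s)\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:phase} and \eqref{e:K}, $\|\gamma_t\|_\infty\lesssim\eps_2$, so Proposition \ref{P:lin} applies. Let $I=[t_0,t_0+h]\subset[0,t]$ with $h$ small. By Proposition \ref{P:lwp} and \eqref{e:Zlin}, $\psi$ and $U$ are bounded in $Z^\infty(I)$ by a constant depending only on $\phi$. Lemma \ref{L:res} gives, for $\tau\in I$,
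\begin{align*}
v(\tau)={}&S(\tau-t_0)v(t_0)+i\cN(\psi,\psi,\psi)(\tau)-i\cN(U,U,U)(\tau)\\
&+\int_{t_0}^\tau S(\tau-s)\big(R-(1+i\alpha)v-\Phi[\gamma]g\big)\,ds .
\end{align*}
For $p\in\{2,\infty\}$ we have $\|R\|_{p,2}\lesssim q_p+\eps_2\|v\|_{p,2}$, and the difference of the trilinear terms is $O(h^{1/2}\|v\|_{Z^p(I)})$. Hence there is $h_0>0$, depending only on $\phi$, such that for $h\le h_0$,
\begin{equation}\label{e:vZ}
\|v\|_{Z^p(I)}\lesssim\|v(t_0)\|_{p,2}+\sup_Iq_p .
\end{equation}
In particular $\|v\|_{Z^\infty(I)}\lesssim\eps_2$.

Let $w$ be the sum of the terms of $i\cN(U+v,U+v,U+v)$ that contain at least two factors $v$. By Proposition \ref{P:tri},
\[
\|w\|_{Z^p(I)}\lesssim\eps_2\|v\|_{Z^p(I)},\qquad\|w\|_{Z^1(I)}\lesssim\|v\|_{Z^2(I)}^2 .
\]
The function $v-w$ equals $v(t_0)$ at $t_0$, and is a mild solution of
\[
(\partial_t-\cL[\gamma])(v-w)=\cB[\gamma]w+\big(\cA[U]-\cA[\phi(\cdot+\gamma)]\big)v+R .
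\]
Thus $v(\tau)=\cE(\tau,t_0)v(t_0)+r(\tau)$ on $I$. By \eqref{e:Uclose}, \eqref{e:R} and \eqref{e:vZ},
\[
\|r\|_{p,2}\lesssim\eps_2\|v(t_0)\|_{p,2}+\sup_Iq_p,\qquad
\|r\|_{1,\infty}\lesssim\sup_I\big(\|k\|_2^2+\|v\|_2^2\big).
\]
For the second bound we used \eqref{e:R} with $p_1=p_2=2$, and $q_2\lesssim\|k\|_2$.

Divide $[0,t]$ into consecutive intervals of length $h_0$, the last possibly shorter, with endpoints $t_j$ and remainders $r_j$. Then
\[
v(t)=\cE(t,0)v(0)+\sum_j\cE(t,t_{j+1})r_j(t_{j+1}).
\]
Proposition \ref{P:lin} gives \eqref{e:v1} at once. For $\Theta=\sup_{s\le t}e^{\eta s}\|v(s)\|_{p,2}$ it gives
\[
\Theta\lesssim\|v(0)\|_{p,2}+\eps_2\Theta+\sup_{s\le t}e^{\eta s}q_p(s),
\]
which is \eqref{e:v} when $\eps_2$ is small.
\end{proof}

\subsection{Control of the Phase}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $0<E_0\le1$. The function $\sigma$ is nonincreasing, while $\sigma(t)(1+t)^{1/2}$ is nondecreasing with values in $[E_0,m]$. Also $\int_0^\infty\sigma^2(1+s)^{-1/2}ds\le4E_0m$. Splitting the integrals at $s=t/2$, we deduce for $0\le t_1\le t$ that
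\begin{equation}\label{e:int}
\int_{t_1}^t\frac{\sigma(s)\,ds}{(t-s)^{1/2}(1+s)^{3/4}}\lesssim\frac{\sigma(t)}{(1+t_1)^{1/4}},\qquad
\int_0^t\frac{\sigma(s)^2\,ds}{(t-s)^{1/2}(1+s)^{1/2}}\lesssim E_0\sigma(t).
\end{equation}
Let $A(t)=\|k(t)\|_\infty$. Suppose that, on an interval $[0,t^*]$,
\begin{equation}\label{e:boot}
A(t)+\|v(t)\|_X\le K\sigma(t).
\end{equation}
We shall improve $K$ to $K/2$, for $K$ large and $\eps$ small depending on $K$. Below, $C$ and the implied constants do not depend on $K$, while $C_K$ may. In the even case none of them depends on $M_0$.

\emph{Step 1: Derivatives of $k$.} Let $[\cdot]$ denote the H\"older seminorm of exponent $1/2$, and put
\[
B(t)=[k_x(t)]\approx\sup_\mu\mu^{3/2}\|\Delta_\mu k(t)\|_\infty .
\]
Interpolation and $k\in Y$ give
\[
\|k_x\|_\infty\lesssim A^{1/3}B^{2/3},\qquad[k]\lesssim A^{2/3}B^{1/3},\qquad\|k_{xx}\|_\infty\lesssim B\lesssim A .
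\]
Hence $q_\infty\lesssim AB$ and $[\cQ]\lesssim AB+\iota A^{5/3}B^{1/3}$, where $\iota=0$ if $\phi$ is even and $\iota=1$ otherwise.

Apply $\Delta_\mu$ to Duhamel's formula for $k_t=\lambda_c(D)k+f_x$ on $[t/2,t]$. Only $\mu\lesssim1$ occurs, and $\int_0^\infty\mu^2e^{-c_1\mu^2s}ds=1/c_1$. Thus \eqref{e:heat} gives
\begin{equation}\label{e:B}
B(t)\lesssim(1+t)^{-3/4}A(t/2)+\sup_{[t/2,t]}\big(AB+\iota A^{5/3}B^{1/3}+\|v\|_X\big).
\end{equation}
Let $\Gamma=\sup_{t\le t^*}B(t)(1+t)^{3/4}/\sigma(t)$, which is finite. By Lemma \ref{L:v} and \eqref{e:init},
\begin{equation}\label{e:vG}
\|v(t)\|_X\lesssim E_0e^{-\eta t}+KE_0\Gamma\,\sigma(t)(1+t)^{-3/4}.
\end{equation}
Insert this in \eqref{e:B}. When $\iota=1$ we also use $\sigma(t)\le(M_0+1)(1+t)^{-1/2}$. The result is
\[
\Gamma\lesssim K+KE_0\Gamma+\iota K^{5/3}\Gamma^{1/3},
\]
so $\Gamma\le C_K$ for small $\eps$. Consequently
\begin{equation}\label{e:der}
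\|k_x(t)\|_\infty\le C_K\sigma(t)(1+t)^{-1/2},\qquad\|k_{xx}(t)\|_\infty\le C_K\sigma(t)(1+t)^{-3/4},
\end{equation}
and \eqref{e:vG} gives $\|v(t)\|_X\le C\sigma(t)(1+t)^{-3/4}$ for small $\eps$.

It remains to prove $A\le C\sigma$ and $\|\gamma\|_\infty\le Cm$. From \eqref{e:heat} and \eqref{e:init},
\begin{equation}\label{e:A}
A(t)\lesssim\sigma(t)+\int_0^t(1+t-s)^{-1/2}\|f(s)\|_\infty\,ds,\qquad
\|\gamma(t)\|_\infty\lesssim m+\int_0^t\|f(s)\|_\infty\,ds .
\end{equation}

\emph{Step 2: Even waves.} Here $\cQ=(d(k)-d)k_x$. By \eqref{e:vG} and \eqref{e:der},
\[
\|f(s)\|_\infty\le CE_0e^{-\eta s}+C_K\sigma(s)^2(1+s)^{-1/2}+C_KE_0\sigma(s)(1+s)^{-3/4}.
\]
Now \eqref{e:int} and \eqref{e:A} give $A\le(C+C_KE_0)\sigma$ and $\|\gamma\|_\infty\le(C+C_KE_0)m$, as required.

\emph{Step 3: General waves.} Now $m\le M_0+1$. Let $t_1\ge1$ be a large number depending on $K$, fixed below. We have $\|f(s)\|_\infty\le CE_0e^{-\eta s}+C_KE_0^2$. So \eqref{e:A} gives $A\le C\sigma$ and $\|\gamma\|_\infty\le Cm$ for $t\le t_1$, provided $\eps$ is small depending on $K$ and $t_1$. The constant $C$ does not depend on $t_1$.

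For $t\ge t_1$ put $\nu=\omega''(0)/2$ and write \eqref{e:phase} as
\begin{gather*}
\gamma_t=a\gamma_x+d\gamma_{xx}+\nu\gamma_x^2+H,\\
H=\lambda_3(D)k_{xx}+(\cQ-\nu k^2)-(1-\rho(D))\cQ+g .
\end{gather*}
Since $\cQ-\nu k^2=O(|k|^3+|kk_x|)$, Step 1 and \eqref{e:R} give $\|H(t)\|_\infty\le C_K\sigma(t)(1+t)^{-3/4}$. By the maximum principle,
\[
\|\gamma(t)\|_\infty\le\|\gamma(t_1)\|_\infty+\int_{t_1}^t\|H\|_\infty\,ds\le Cm+C_Km(1+t_1)^{-1/4}\le Cm,
\]
if $t_1$ is large.

Let $u=\frac d\nu(e^{\nu\gamma/d}-1)$, with $u=\gamma$ if $\nu=0$. Then $|u|\lesssim m$, $|u_x|\approx|k|$, and
\[
u_t=au_x+du_{xx}+e^{\nu\gamma/d}H .
\]
The heat kernel bounds and \eqref{e:int} yield
\[
A(t)\le C\min\{A(t_1),\,m(t-t_1)^{-1/2}\}+C_K(1+t_1)^{-1/4}\sigma(t).
\]
The minimum is $O(\sigma(t))$, as one sees by treating $t\le2t_1$ and $t\ge2t_1$ separately. Thus $A\le C\sigma$ if $t_1$ is large.

\emph{Step 4: Conclusion.} In both cases \eqref{e:boot} implies $A+\|v\|_X\le C\sigma$, with $C$ independent of $K$. We fix $K\ge2C$ so large that \eqref{e:boot} holds strictly at $t=0$. We then fix $t_1$, and finally $\eps$. By continuity, \eqref{e:boot} holds as long as $\psi$ and $\gamma$ exist, and so both are global. The estimates \eqref{e:main} follow from Step 1 and \eqref{e:Uclose}.
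\end{proof}

\begin{remark}
For $\gamma_0=0$, Theorem \ref{T:main} also holds with $X$ replaced by $M^{\infty,1}$, the space with norm $\|\cdot\|_{\infty,1}$. This space is a Banach algebra, so one may use $C(I;M^{\infty,1})$ in place of $Z^\infty(I)$ in Proposition \ref{P:lwp} and Lemma \ref{L:v}. Proposition \ref{P:lin} covers this norm, and the rest of the proof is unchanged. Since $C^s\hookrightarrow M^{\infty,1}\hookrightarrow L^\infty$ for $s>1$, small perturbations in these H\"older spaces satisfy \eqref{e:main} in the supremum norm.
\end{remark}

\section{Nonlinear Modulational Stability to Subharmonic Perturbations}\label{S:sub}

\begin{proof}[Proof of Theorem \ref{T:sub}]
Apply the construction of Section \ref{S:nonloc} with $\gamma_0=0$. Then $\gamma(0)=0$ and $v(0)=v_0$. By uniqueness, $\psi$ and $\gamma_N:=\gamma$ are $NT$-periodic. We already know that
\begin{equation}\label{e:known}
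\|\gamma(t)\|_\infty\lesssim E_0,\qquad A(t)\lesssim E_0(1+t)^{-1/2}.
\end{equation}
We now use only the crude bounds $q_p+\|\cQ\|_p\lesssim A\|k\|_p$ and $\|\cQ\|_1\lesssim\|k\|_2^2$. The subscript ``av'' denotes the mean over a period, so that $\partial_t\gamma_{\rm av}=f_{\rm av}$.

\emph{Step 1: Exponential decay.} Let $\delta=c/N^2$, with $c=\min\{\eta/2,\pi^2c_0/T^2\}$. For $NT$-periodic $u\in Y$,
\begin{equation}\label{e:heatN}
\|\partial_xe^{t\lambda_c(D)}u\|_\infty\lesssim(1+t)^{-1/2}e^{-2\delta t}\|u\|_\infty .
\end{equation}
For $t\le N^2$ this is \eqref{e:heat}. For $t\ge N^2$ we bound each Fourier coefficient by $\|u\|_\infty$ and use
\[
\sum_{j\ne0}\frac{|j|}Ne^{-c_0(2\pi j/NT)^2t}\lesssim N^{-1}e^{-4\delta t}\lesssim t^{-1/2}e^{-2\delta t}.
\]
Let $\Theta=\sup_{s\le t}(1+s)^{1/2}e^{\delta s}A(s)$. By \eqref{e:known} and \eqref{e:v}, for $s\le t$,
\[
\|v(s)\|_X+\|f(s)\|_\infty\lesssim E_0(1+\Theta)(1+s)^{-1}e^{-\delta s}.
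\]
Duhamel's formula for $\gamma$ on $[s/2,s]$, with \eqref{e:known} and \eqref{e:heatN}, gives $\Theta\lesssim E_0(1+\Theta)$. Hence $\Theta\lesssim E_0$, and the second estimate in \eqref{e:subX} follows from \eqref{e:Uclose}.

The mean $\gamma_{\rm av}$ converges to a constant $\gamma_\infty=O(E_0)$. For $t\ge N^2$,
\[
\|\gamma(t)-\gamma_\infty\|_\infty\le NT\,A(t)+\int_t^\infty\|f\|_\infty\,ds\lesssim E_0e^{-\delta t}.
\]
For $t\le N^2$ the same bound follows from \eqref{e:known}. Since
\[
\|\phi(\cdot+\gamma)-\phi(\cdot+\gamma_\infty)\|_{W^{1,\infty}}\lesssim\|\gamma-\gamma_\infty\|_\infty+A,
\]
we obtain the first estimate in \eqref{e:subX}.

\emph{Step 2: A preliminary $L^2$ rate.} Now let $E_2=\|v_0\|_2$ be small, and recall that $E_0\lesssim E_2\le E_1$. Put $\Theta_1=\sup_{s\le t}(1+s)^{3/8}\|k(s)\|_2$. By \eqref{e:v} with $p=2$,
\[
\|v(s)\|_2+\|f(s)\|_2\lesssim E_2(1+\Theta_1)(1+s)^{-7/8}.
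\]
We have $\int_0^t(1+t-s)^{-1/2}(1+s)^{-7/8}ds\lesssim(1+t)^{-3/8}$. So \eqref{e:heat} gives $\Theta_1\lesssim E_2(1+\Theta_1)$, and
\begin{equation}\label{e:prel}
\|k(t)\|_2\lesssim E_2(1+t)^{-3/8},\qquad\|v(t)\|_2\lesssim E_2(1+t)^{-7/8}.
\end{equation}

\emph{Step 3: The sharp $L^2$ rates.} By \cite[Proposition 4.1]{HJP}, for $j\in\{0,1\}$ the sum of $N^{-1}\xi^{2j}e^{-2c_0\xi^2t}$ over the nonzero $\xi\in\frac{2\pi}{NT}\Z$ with $|\xi|<\pi/T$ is $O((1+t)^{-1/2-j})$. With Parseval's identity this gives, for $NT$-periodic $u\in Y$,
\begin{equation}\label{e:L1L2}
\|\partial_x^je^{t\lambda_c(D)}(u-u_{\rm av})\|_2\lesssim(1+t)^{-1/4-j/2}\|u\|_1 .
\end{equation}
Let $\Theta_2=\sup_{s\le t}(1+s)^{3/4}\|k(s)\|_2$. By \eqref{e:prel}, $\|k(s)\|_2^2\lesssim E_2\Theta_2(1+s)^{-9/8}$. So \eqref{e:K} and \eqref{e:v1} give
\[
\|f(s)\|_1\lesssim(E_1+E_2\Theta_2)(1+s)^{-9/8}.
\]
By \eqref{e:L1L2} with $j=1$, we get $\Theta_2\lesssim E_1+E_2\Theta_2$, and hence $\Theta_2\lesssim E_1$. Returning to \eqref{e:v},
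\[
\|v(t)\|_2+\|f(t)\|_2\lesssim E_1(1+t)^{-5/4},\qquad\|f(t)\|_1\lesssim E_1(1+t)^{-9/8}.
\]
With \eqref{e:Uclose} this proves the second estimate in \eqref{e:subL2}. Finally, $|\gamma_\infty|\le(NT)^{-1}\int_0^\infty\|f\|_1\,ds\lesssim E_1/N$, and
\[
\|\gamma(t)-\gamma_\infty\|_2\lesssim\int_0^t(1+t-s)^{-1/4}\|f(s)\|_1\,ds+\int_t^\infty\|f(s)\|_2\,ds\lesssim E_1(1+t)^{-1/4}.
\]
The first estimate in \eqref{e:subL2} follows.
\end{proof}

\section{Sharpness of the Regularity Threshold}\label{S:sharp}

A wave of frequency $\mu$ and amplitude $\mu^{-1/2}$, spread over a length $\mu$, has mass of order one. It can be arranged to focus this mass near one point. Superposing many dyadic frequencies makes the $C^{1/2}$ norm small.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $L\ge1$ be large. By Proposition \ref{P:lwp} and \eqref{e:emb}, there is $t_0\in(0,\min\{\eps,1\})$, independent of $N$, such that $\|v_0\|_2\le2L$ implies $\|\psi(t_0)-S(t_0)(\phi+v_0)\|_X\le1$. For such $v_0$,
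\begin{equation}\label{e:lower}
\|\psi(t_0)\|_{L^2(-1,1)}\ge\|S(t_0)v_0\|_{L^2(-1,1)}-C,
\end{equation}
with $C$ depending only on $\phi$.

Choose $u_0$ with $\hat u_0\in C_c^\infty(1,2)$ and $\|u_0\|_{L^2(\R)}=1$. For $J\in\NM$ set
\[
u(x)=J^{-1/2}\sum_{j=J+1}^{2J}2^ju_0(4^jx).
\]
The terms have disjoint Fourier supports, so $\|u\|_{L^2(\R)}=1$. Moreover $\|u\|_{L^2(-1,1)}\to1$ as $J\to\infty$.

By the dispersive estimate, the $j$-th term of $S(-t_0)u$ has supremum $\lesssim(Jt_0)^{-1/2}2^{-j}$. Its Fourier support lies in $[4^j,2\cdot4^j]$. The Littlewood-Paley description of $C^{1/2}$ gives $\|S(-t_0)u\|_{C^{1/2}}\lesssim(Jt_0)^{-1/2}$. Fix $J$ so large that $L\|S(-t_0)u\|_{C^{1/2}}<\eps/2$ and $\|u\|_{L^2(-1,1)}>3/4$, and put
\[
v_0=L\sum_{l\in\Z}\big(S(-t_0)u\big)(\cdot+lNT).
\]
Both $u$ and $S(-t_0)u$ are Schwartz functions. For large $N$ we therefore have
\[
\|v_0\|_2\le2L,\qquad\|v_0\|_{C^{1/2}}<\eps,\qquad\|S(t_0)v_0\|_{L^2(-1,1)}>L/2 .
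\]
By \eqref{e:lower} it suffices to have started with $L=2(C+1/\eps)+1$.
\end{proof}

\section{Towards Unbounded Phases for General Waves}\label{S:open}

Theorem \ref{T:main} does not cover unbounded $\gamma_0$ when $\phi$ is not even. Evenness was used only through $\omega\equiv0$, which makes the equation for $k$ a quasilinear diffusion equation to leading order. If $\omega''(0)\ne0$, it is instead of viscous Burgers type. Data with different wave numbers at $\pm\infty$ should then form fronts, as in \cite{DSSS}, so that $k_x$ does not decay and the second estimate in \eqref{e:main} cannot be expected. Proposition \ref{P:lin} and Lemma \ref{L:v} remain valid in that setting. Whether $\sup_t\|k(t)\|_\infty\lesssim E_0$ still holds is left open.

\appendix
\section{Proof of Proposition \ref{P:tri}}

We may take $t_0=0$. Fix $n_1,n_2,n_3$, and put
\[
j=n_1-n_2,\qquad l=n_3-n_2,\qquad a_r(t)=S(-t)\Box_{n_r}u_r(t),\qquad\mathsf A=\prod_{r=1}^3|a_r|_{p_r}.
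\]
The corresponding term of $S(-t)\cN(t)$ is $\mathcal I(t)=\int_0^tB_s(a_1(s),a_2(s),a_3(s))\,ds$, where
\[
B_s(a_1,a_2,a_3)=S(-s)\big(S(s)a_1\,\overline{S(s)a_2}\,S(s)a_3\big).
\]
Let $\kappa(j,l)=1$ if $\min\{|j|,|l|\}\le4$, and $\kappa(j,l)=|jl|^{-1/2}$ otherwise.

\emph{Step 1: A single interaction.} We claim that, for $s<t$ in $I$,
\begin{equation}\label{e:box}
\|\mathcal I(t)-\mathcal I(s)\|_p\lesssim\kappa(j,l)(t-s)^{1/2}\mathsf A .
\end{equation}
Write the input frequencies as $n_r+\eta_r$, with $|\eta_r|\le1$. The trilinear symbol of $B_s$ is $e^{-2i\beta s\Omega}$, where
\[
\Omega=(j+\eta_1-\eta_2)(l+\eta_3-\eta_2).
\]
We may multiply the symbol by a fixed smooth cutoff supported in $[-2,2]^3$. By the inequalities of Minkowski and H\"older, the norm of a trilinear multiplier from $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^p$ is at most the $L^1(\R^3)$ norm of its kernel.

The part of $\Omega$ that is affine in $(\eta_1,\eta_2,\eta_3)$ only translates the kernel and multiplies it by a unimodular constant. The remaining part does not depend on $j$ and $l$. Hence $\|B_s\|\lesssim1$ for $0\le s\le1$. This proves \eqref{e:box} if $\min\{|j|,|l|\}\le4$, or if $t-s\le\omega_0^{-1}$, where $\omega_0=|jl|$.

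In the remaining case, $1/\Omega$ and its derivatives are $O(\omega_0^{-1})$ on the support of the cutoff. The operator $\widetilde B_s$ with symbol $e^{-2i\beta s\Omega}/(-2i\beta\Omega)$ therefore satisfies $\partial_s\widetilde B_s=B_s$ and $\|\widetilde B_s\|\lesssim\omega_0^{-1}$.

Divide $[s,t]$ into $L\approx(t-s)\omega_0$ equal intervals $[s_i,s_{i+1}]$, of length comparable to $\omega_0^{-1}$. On each of them $a_r$ varies by $O((h\omega_0)^{-1/2}|a_r|_{p_r})$ in $L^{p_r}$. Freezing $a=(a_1,a_2,a_3)$ at the left endpoints produces an error $O((t-s)(h\omega_0)^{-1/2}\mathsf A)$, and leaves the sum
\[
\sum_i\big(\widetilde B_{s_{i+1}}-\widetilde B_{s_i}\big)(a(s_i)).
\]
After summation by parts, its norm is
\[
\lesssim\omega_0^{-1}\big(1+L(h\omega_0)^{-1/2}\big)\mathsf A\lesssim\big(\omega_0^{-1}+(t-s)(h\omega_0)^{-1/2}\big)\mathsf A .
\]
Since $\omega_0^{-1}\le t-s\le h$, both contributions are $\lesssim\omega_0^{-1/2}(t-s)^{1/2}\mathsf A$. This proves \eqref{e:box}.

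As $\mathcal I(0)=0$, it follows that $|\mathcal I|_p\lesssim h^{1/2}\kappa(j,l)\mathsf A$.

\emph{Step 2: Summation.} The Fourier support of $\mathcal I$ lies within distance $3$ of $n_1-n_2+n_3$. By duality it suffices to show, for nonnegative sequences $x,y,z,w$, that
\begin{equation}\label{e:sum}
\sum_{n_1+n_3=n_2+n_4}\kappa(n_1-n_2,n_3-n_2)\,x_{n_1}y_{n_2}z_{n_3}w_{n_4}\lesssim\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}\|w\|_{\ell^2}.
\end{equation}
For fixed $j$, the sum without $\kappa$ equals $\big(\sum_nx_{n+j}y_n\big)\big(\sum_nz_nw_{n+j}\big)$, which is bounded by the right side of \eqref{e:sum}. The same is true for fixed $l$. This handles the terms with $\min\{|j|,|l|\}\le4$.

For the other terms, fix $\Sigma=n_1+n_3=n_2+n_4$, and let $P=n_1-n_3$ and $Q=n_2-n_4$. Then $|jl|=|P^2-Q^2|/4$. Splitting into the regions $|Q|\le|P|/2$, $|P|/2<|Q|<2|P|$ and $|Q|\ge2|P|$ gives
\[
\sum_{|Q|\ne|P|}|P^2-Q^2|^{-1/2}\jb{Q}^{-1/2}\lesssim\jb{P}^{-1/2}.
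\]
By Schur's test, the kernel $|P^2-Q^2|^{-1/2}\mathbf 1_{|P|\ne|Q|}$ is bounded on $\ell^2(\Z)$. The contribution of a given $\Sigma$ is therefore
\[
\lesssim\Big(\sum_{n_1+n_3=\Sigma}x_{n_1}^2z_{n_3}^2\Big)^{1/2}\Big(\sum_{n_2+n_4=\Sigma}y_{n_2}^2w_{n_4}^2\Big)^{1/2}.
\]
The Cauchy-Schwarz inequality in $\Sigma$ proves \eqref{e:sum}. All the sums were estimated in absolute value, so the series for $\cN$ converges unconditionally by dominated convergence. \qed

\end{document}
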